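\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sep}{\operatorname{sep}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{questions}{Questions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Uniform Local Amenability and Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal trade-off between the length $n$, dimension $k$ and distance $d$ of a quantum code whose connectivity graph has separation profile $O(s^c)$. For every $0<c<1$, the bound $kd^{(1-c^2)/c}=O(n)$ of Baspin--Guruswami--Krishna--Li is attained up to a constant factor. The stronger Bravyi--Poulin--Terhal bound for lattices therefore does not follow from small separators. For example, separators as small as those of planar graphs allow $d\asymp n^{1/2}$ and $k\asymp n^{1/4}$.

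Separators are controlled by cutting each finite subset of a graph in its own way; we state the estimate as a quantitative form of uniform local amenability.
\end{abstract}

\section{Introduction}

To run a quantum error-correcting code, the qubits that share a check must be able to interact. It is therefore important to know how good a code can be when its graph of interactions, the \emph{connectivity graph}, is poorly connected. The model result is due to Bravyi--Poulin--Terhal \cite{BPT}: a stabiliser code with local checks in $\Z^D$, which encodes $k$ qubits in $n$ with distance $d$, satisfies $kd^{2/(D-1)}=O(n)$.

Baspin--Krishna \cite{BK} replaced the lattice by a coarse geometric hypothesis, namely a bound $O(s^c)$ on the separation profile of Benjamini--Schramm--Tim\'ar \cite{BST}. For $\Z^D$ one has $c=1-1/D$. The known inequalities take the form $kd^e=O(n)$, with the following exponents $e$:
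\begin{equation}\label{exponents}
\underbrace{2(1-c)}_{1}\quad<\quad
\underbrace{(1-c^2)/c}_{2}\quad<\quad
\underbrace{2(1-c)/c}_{3}.
\end{equation}
\begin{enumerate}
\item This was proved for bounded degree connectivity graphs in \cite{BK}.
\item This is the improvement of Baspin--Guruswami--Krishna--Li \cite{BGKL}, recalled as Theorem \ref{upper} below.
\item This is the exponent proved for lattices in \cite{BPT}.
\end{enumerate}
The papers \cite{BK,BGKL} leave open whether the gap can be closed: does the separation profile alone force the lattice exponent? We show that it does not, and that the second exponent is the right one for every $c$.

\begin{theorem}\label{main}
For every $0<c<1$ there is a constant $C$ with the following property. For all positive integers $n,d$ with $n\geq Cd^{1/c}$, there is a CSS code on $n$ qubits with distance at least $d$ and dimension
$$
k\geq \frac{n}{C\,d^{(1-c^2)/c}},
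$$
whose connectivity graph has degree at most $C$ and satisfies $\sep(s)\leq Cs^c$ for all $s$.
\end{theorem}

As far as we know, the best earlier examples are the geometrically local codes of Portnoy \cite{Por}, Lin--Wills--Hsieh \cite{LWH}, Williamson--Baspin \cite{WB} and Li--Lin--Hsieh \cite{LLH}. These reach the lattice bound (in \cite{Por}, up to logarithms). At the largest possible distance $d\asymp n^c$, that bound allows $k\asymp n^{2c-1}$, whereas Theorem \ref{main} gives $k\asymp n^{c^2}$.

We state our separator estimate in terms of the \emph{uniform local amenability} ($ULA$) of Brodzki--Niblo--\v{S}pakula--Willett--Wright \cite{BNSWW}. They ask for a F\o lner set relative to each finite subset $F$ of a space, and cut up $F$ by repeatedly removing such sets. They also study a version $ULA_\mu$ in which $F$ is replaced by a measure. The two versions are qualitatively equivalent, by a theorem of Elek \cite{Elek}, and our estimate concerns the first. Our graphs have a few bottlenecks, on which a measure could place all of its mass. A subset counts each point only once, so the bottlenecks are cheap to cut when $F$ is large. When $F$ is small, we can cut it before it reaches them.

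The algebraic outline of the construction is that of \cite{LWH,LLH}: turn a good code into a square complex, and replace each square by a piece of surface code. What is new is the geometry of the pieces, which are far from flat, and the estimate for the separation profile.

Two questions remain.

\begin{questions}
Can the codes with $c=1/2$ be made local in a fixed Cayley graph with separation profile $O(s^{1/2})$? What is the optimal trade-off for nearly linear profiles, such as $s/\log s$?
\end{questions}

\begin{remark}
The only external result needed for Theorem \ref{main} is the existence of good quantum LDPC codes, Theorem \ref{good}. The upper bound of \cite{BGKL} is used only to conclude that the construction is optimal.
\end{remark}

\subsection*{Outline of the paper}

Section \ref{ulasec} introduces the form of $ULA$ that we need, and shows that it bounds the separation profile. Section \ref{codesec} builds the codes and estimates their parameters. Section \ref{sepsec} verifies $ULA$ for their connectivity graphs. Section \ref{tradesec} completes the proof of Theorem \ref{main} and compares it with the upper bounds.

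\subsection*{Notation and conventions}

For a set $E$ of vertices in a graph $G$, let $\partial E$ be the set of vertices outside $E$ with a neighbour in $E$. Components of a vertex set are taken in the induced subgraph. The \emph{separation profile} $\sep_G(s)$ is the least $r$ such that every $F$ with $|F|\leq s$ has a subset $Z$, with $|Z|\leq r$, for which all components of $F\setminus Z$ have at most $|F|/2$ vertices.

A \emph{CSS code} is a finite set $\mathcal Q$ of qubits with two indexed families $\mathcal X,\mathcal Z$ of subsets, called checks, such that $|x\cap z|$ is even for all $x\in\mathcal X$ and $z\in\mathcal Z$. Identifying sets with their indicator vectors, incidence gives a complex
$$
\F^{\mathcal X}\xrightarrow{\ \delta\ }\F^{\mathcal Q}\xrightarrow{\ \delta\ }\F^{\mathcal Z}.
$$
A vector in $\F^{\mathcal Q}$ is a \emph{cocycle} if it is orthogonal to every $x$, that is not the convention we need for $\delta$ as written, so we fix terminology as follows: a \emph{cocycle} is a vector orthogonal to every $z\in\mathcal Z$, and is trivial if it is a sum of checks $x$; a \emph{cycle} is a vector orthogonal to every $x\in\mathcal X$, and is trivial if it is a sum of checks $z$. The \emph{dimension} is $k=\dim H^1$. The \emph{distance} is the least Hamming weight $|\cdot|$ of a non-trivial cocycle or cycle. The \emph{connectivity graph} joins two qubits if they lie in a common check.

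We fix $0<c<1$ throughout. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $c$ and on the family of codes in Theorem \ref{good}, unless stated otherwise. Logarithms are to base two.

\section{Uniform local amenability and separators}\label{ulasec}

In this section we adapt \cite[Definition 2.2]{BNSWW} so that it controls the cardinality of a F\o lner set, rather than its diameter.

\begin{definition}
A graph has $ULA(c,K)$ if every finite vertex set $F$ with $|F|\geq2$ has a non-empty subset $E$ such that
$$
|E|\leq |F|/2\qquad\text{and}\qquad|\partial E\cap F|\leq K|F|^{c-1}|E|.
$$
\end{definition}

The next proof is the exhaustion argument of \cite[Theorem 3.8]{BNSWW}.

\begin{lemma}\label{exhaust}
If $G$ has $ULA(c,K)$ with $K\geq1$, then $\sep_G(s)\leq 2Ks^c$ for all $s$.
\end{lemma}

\begin{proof}
Let $F_1$ have $s\geq2$ vertices. As long as $|F_i|>s/2$, choose $E_i\subseteq F_i$ as in the definition, and put
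$$
Z_i=\partial E_i\cap F_i,\qquad F_{i+1}=F_i\setminus(E_i\cup Z_i).
$$
Each component of $F_1\setminus\bigcup Z_i$ lies in some $E_i$ or in the last $F_i$, so has at most $s/2$ vertices. Moreover
$$
\sum|Z_i|\leq K(s/2)^{c-1}\sum|E_i|\leq2Ks^c.\qedhere
$$
\end{proof}

\section{Construction of the codes}\label{codesec}

In this section we build a code by gluing together copies of a planar strip of varying width. Put
$$
\beta=\frac{1-c}{c},\qquad \gamma=\max\{\beta-1,\beta/2\},
$$
so that $0<\gamma<\beta\leq\gamma+1$. Fix an integer $A$ with
\begin{equation}\label{A}
A(\beta-\gamma)\geq\gamma+2.
\end{equation}
For a sufficiently large integer $u$, let
$$
L=2^{Au},\qquad N=2^uL,\qquad m=L^{1/\beta}.
$$

\subsection*{The widths}

The strip will have rows $j=-N,\dots,N$, with $w_j$ edges in row $j$. Most of the middle rows are very wide, but the widths must come down to a constant at the two ends. The following lemma achieves this with few narrow rows.

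\begin{lemma}\label{widths}
There are powers of two $w_j=w_{-j}\geq4$, with $w_N=4$ and $1/2\leq w_{j+1}/w_j\leq2$, having the following properties.
\begin{enumerate}
\item $w_j\geq4L$ for $|j|\leq L$, and $\sum_jw_j\lesssim L^{2+\beta}$.
\item For every interval $I$ of rows and every $y\geq1$, there are $O(y^{1/\gamma})$ rows $j\in I$ with $w_j\leq y\min_Iw$.
\item Let $\tau\geq1$ and $\lambda=(\tau/L)^{1/\beta}$. There is $J\in\{1,\dots,N\}$ such that
\begin{itemize}
\item only $O(\lambda)$ rows with $|j|\leq J$ have $w_j<\tau$;
\item either $J\geq\tau$, or $w_J\lesssim\lambda$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(p)$ be the $2$-adic valuation of $p$, and put $\phi(p)=\min\{1,(L/p)^2\}$. A \emph{well} is a pair $(p,b)$ of one of two kinds:
\begin{itemize}
\item \emph{ordinary}: $1\leq p\leq N$ and $b=b(p):=L^{1+\beta}\phi(p)2^{-\gamma\nu(p)}$;
\item \emph{special}: $p=2^iL$ and $b=2^{-Ai}L$, where $0\leq i\leq u$.
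\end{itemize}
For $0\leq j\leq N$, let $\omega_j$ be the minimum of $b2^{|j-p|}$ over all wells. Let $w_j=w_{-j}$ be the power of two in $[4\omega_j,8\omega_j)$. Consecutive widths then differ by a factor of at most two.

By \eqref{A}, every ordinary well has
$$
b\geq L^{1+\beta}4^{-u}(2^uL)^{-\gamma}\geq L.
$$
Every special well has $b\geq1$, and $(N,1)$ is one of them. Thus $w_j\geq4$ and $w_N=4$. If $0\leq j\leq L$, then each special well satisfies $b2^{|j-p|}\geq L2^{-Ai+(2^i-1)L}\geq L$. Hence $w_j\geq4L$. Also $w_j\leq8L^{1+\beta}\phi(j)$ for $j\geq1$, and $\sum\phi(j)\lesssim L$. This proves (1).

Say that a well \emph{$T$-covers} $j$ if $b2^{|j-p|}<T$. It covers nothing if $b\geq T$, and otherwise covers at most $1+2\log(T/b)$ integers. We use the following count twice.

\begin{quote}
$(*)$ Suppose that a family of ordinary wells has at most $M2^{-\nu}$ members of each valuation $\nu$, and that $T/b(p)\leq H2^{\gamma\nu(p)}$ for each member. Then the family $T$-covers $O(MH^{1/\gamma})$ integers.
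\end{quote}
Indeed, write $H=2^{-\gamma\nu_0}$ with $\nu_0$ real. The number covered is at most
$$
\sum_{\nu\in\Z,\ \nu>\nu_0}M2^{-\nu}\bigl(1+2\gamma(\nu-\nu_0)\bigr)\lesssim M2^{-\nu_0}.
$$

For (2), we may split $I$ at zero and assume that $I\subseteq[1,N]$. Put $\omega=\min_I\omega_j$ and $T=2y\omega$. It suffices to count the $j\in I$ with $\omega_j<T$, according to the well that realises $\omega_j$.

If that well lies outside $I$, then $\omega_j\geq\omega2^{|j-j'|}$ for an endpoint $j'$ of $I$. This accounts for $O(\log 2y)$ rows. The special wells in $I$ have $b\geq\omega$, so only $O(\log2y)$ of them have $b<T$, and they cover $O(\log^22y)$ rows.

For the ordinary wells in $I$, let $p_*\in I$ have the largest valuation $\nu_*$. Then $I\subseteq(p_*-2^{\nu_*},p_*+2^{\nu_*})$. In particular, every $p\in I$ has $\phi(p)\geq\phi(p_*)/4$, and so
$$
b(p)\geq \tfrac14b(p_*)2^{\gamma(\nu_*-\nu(p))}\geq\tfrac14\omega2^{\gamma(\nu_*-\nu(p))}.
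$$
Now $(*)$, with $M=2^{\nu_*+1}$ and $H=8y2^{-\gamma\nu_*}$, gives $O(y^{1/\gamma})$ rows. This proves (2).

For (3), take $J=L$ if $\lambda\leq1$ or $\lambda\geq L$. In the first case $J\geq\tau$, and no row with $|j|\leq J$ has $w_j<\tau$. In the second there are only $2L+1$ such rows in all, and $w_L\leq8L$.

Suppose then that $1<\lambda<L$. Let $i$ be least with $2^{-Ai}L\leq\lambda$, so that $1\leq i\leq u$ and $2^i<2(L/\lambda)^{1/A}$. Put $J=\min\{2^iL,\lceil\tau\rceil\}$. Either $J\geq\tau$ or $w_J\leq8\lambda$. For large $u$ we have $\log\tau\leq L\leq J$, so only wells with $p\leq2J$ can $\tau$-cover a point of $[0,J]$.

A special well at $2^{i'}L\leq2J$ has $2^{i'}\leq4\lambda^\beta$ and $\tau/b=\lambda^\beta2^{Ai'}$. Together these wells cover $O(\log^22\lambda)=O(\lambda)$ rows. To the ordinary wells with $p\leq2J$ we apply $(*)$, with $M=2^{i+1}L$ and $H=4^{i+1}(\lambda/L)^\beta$. The number of rows they cover is
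$$
\lesssim 2^{i(1+2/\gamma)}L(\lambda/L)^{\beta/\gamma}
\lesssim L(\lambda/L)^{(\beta-(\gamma+2)/A)/\gamma}\leq\lambda,
$$
where the last step uses \eqref{A}.
\end{proof}

\subsection*{The base code}

The following theorem is due to Panteleev--Kalachev \cite{PK}. For the bound on consecutive lengths one can use the version of Leverrier--Z\'emor \cite{LZ}, whose lengths are a fixed multiple of $|PSL_2(q^i)|$ for a fixed $q$.

\begin{theorem}\label{good}
There is a sequence of CSS codes of lengths $n_i\to\infty$, with $n_{i+1}/n_i$ bounded, whose dimensions and distances are at least a fixed positive multiple of $n_i$. The size of each check, and the number of checks containing each qubit, are uniformly bounded.
\end{theorem}

Fix such a code $\mathcal C_0=(\mathcal X,\mathcal Q,\mathcal Z)$ of length $\asymp m$, and write $d_0$ for its distance. We make two adjustments which do not change its dimension or distance.

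First, we arrange that every qubit lies in a check of each type. If $q$ lies in no $z$, then $\{q\}$ is a cocycle. It is trivial as $d_0>1$, so every cycle vanishes at $q$, and we may delete $q$. The other type is symmetric. Empty checks are discarded.

Next, divide each set $x\cap z$ into pairs. Each pair gives a \emph{square} $(x,z,\{q,q'\})$, and
\begin{equation}\label{unique}
\text{every triple $(x,q,z)$ with $q\in x\cap z$ belongs to exactly one square.}
\end{equation}
The \emph{link} of a check is the graph on its qubits with an edge $qq'$ for each square containing that check. Our second adjustment makes all links connected. A component of the link of $x$ meets each $z$ evenly. It is thus a cocycle of bounded weight, and so is trivial when $u$ is large. We may therefore replace $x$ by the components of its link, assigning each square to the component containing its pair. This preserves \eqref{unique} and the links of the checks $z$. Now do the same for each $z$.

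There are $O(m)$ squares, and each check or qubit belongs to $O(1)$ of them.

\subsection*{Sheets and seams}

Cellulate the rectangle $[0,1]\times[-N,N]$ as follows. Row $j$ has vertices $(t,j)$ for $t\in w_j^{-1}\Z\cap[0,1]$, and consecutive vertices are joined by horizontal edges. A vertical edge joins $(t,j)$ to $(t,j+1)$ whenever both are vertices. The resulting faces have four or five edges.

At the top, cone off row $N$ to a new vertex, the \emph{apex}, adding five edges and four triangles. At the bottom, add an edge joining the two corners, which together with row $-N$ bounds the \emph{bottom face}. We obtain a disc. From it, delete the extra bottom edge, the vertices $(0,j)$ and $(1,j)$ with $j<0$, and the vertical edges with both ends deleted. The remaining cells, with their incidences, form a \emph{sheet}. In a sheet, any vertex and face have zero or two edges in common.

Each of the two sides of a sheet has
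\begin{itemize}
\item an \emph{upper seam}: the vertices and edges of the boundary path from the apex down to row $0$, excluding the apex;
\item a \emph{middle edge}: the vertical edge on that side between rows $0$ and $-1$;
\item a \emph{lower seam}: the horizontal edges touching that side in rows $j<0$, and the rectangular faces touching that side below row $0$.
\end{itemize}
As $w_j\geq4$, the cells listed for the two sides are distinct.

\begin{definition}\label{codedef}
Take one sheet for each square $(x,z,\{q,q'\})$, and label its sides by $q$ and $q'$. Identify, cell by cell,
\begin{itemize}
\item apexes with the same $x$, and bottom faces with the same $z$;
\item upper seams with the same $(x,q)$;
\item middle edges with the same $q$;
\item lower seams with the same $(q,z)$.
\end{itemize}
All other cells are called \emph{private}. Two cells are incident if they are incident in some sheet. The code $\mathcal C$ has the edges as qubits, the vertices as $X$-checks, and the faces as $Z$-checks.
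\end{definition}

\begin{lemma}\label{css}
$\mathcal C$ is a CSS code on $O(m^{1/c^2})$ qubits, and its connectivity graph has bounded degree.
\end{lemma}

\begin{proof}
Each cell lies in $O(1)$ sheets, which bounds the degree. By Lemma \ref{widths}(1), the number of qubits is $\lesssim mL^{2+\beta}=m^{(1+\beta)^2}=m^{1/c^2}$.

The identifications create no new incidences between cells of a single sheet. Consider a vertex and a face with a common edge. If the vertex is private, its edges are private or on lower seams, and every face at such an edge belongs to the sheet of the vertex. If the face is private, its edges are private or on upper seams, and every endpoint of such an edge belongs to the sheet of the face. In both cases we can count in one sheet, and find two common edges.

If neither is private, then the vertex is in row $0$ of an upper seam $(x,q)$, and the face is the top face of a lower seam $(q,z)$. They share the middle edge of $q$, and one horizontal edge for each square containing $(x,q,z)$. By \eqref{unique}, this is again two edges.
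\end{proof}

\subsection*{Dimension and distance}

For $x\in\mathcal X$, let $U_x$ consist of the apex, upper seams and private cells of the sheets labelled $x$. This is an ordinary cell complex, and it is contractible. Indeed, its part in one sheet is obtained from the original disc by elementary collapses: first remove the bottom face and the lower seam faces, and then the lower seam edges. These contractible parts are attached along paths to the tree formed by the apex and upper seams.

For $q\in\mathcal Q$, let $T_q$ consist of the middle edge of $q$ and the edges of all lower seams $(q,z)$. Every vertex lies in exactly one $U_x$, and every edge lies in exactly one $U_x$ or $T_q$. By \eqref{unique},
\begin{equation}\label{ends}
\text{an edge of $T_q$ has one end in $U_x$ for each $x\ni q$, and no other ends.}
\end{equation}
Define a linear map $\iota$ by sending $x$ to the vertex set of $U_x$, $q$ to $T_q$, and $z$ to its bottom face.

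\begin{lemma}\label{homology}
The map $\iota$ commutes with $\delta$ and induces an isomorphism on $H^1$. In particular, $\mathcal C$ has dimension $\gtrsim m$.
\end{lemma}

\begin{proof}
By \eqref{ends}, $\delta\iota(x)=\sum_{q\in x}\iota(q)$. Each face of a lower seam $(q,z)$ contains two edges of $T_q$, and the bottom face of each $z\ni q$ contains one. Thus $\delta\iota(q)=\sum_{z\ni q}\iota(z)$.

As the $U_x$ are contractible and disjoint, any cocycle can be changed by a coboundary so as to vanish on all of them. The lower seam faces then force it to be constant on each $T_q$. It is therefore $\iota(a)$ for some $a$, and $a$ is a cocycle because $\iota$ is injective. Finally, if $\iota(a)=\delta g$, then $g$ is constant on each $U_x$. So $g=\iota(h)$ for some $h$, and $a=\delta h$.
\end{proof}

\begin{proposition}\label{distance}
The distance of $\mathcal C$ is $\gtrsim Ld_0\asymp m^{1/c}$.
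\end{proposition}

\begin{proof}
Let $f$ be a non-trivial cocycle or cycle of $\mathcal C$. In each case we describe a random set $Y$ of edges which contains any given edge with probability $O(1/L)$. Call a sheet \emph{clean} if $f$ vanishes on all its edges in $Y$. We can then fix $Y$ so that only $O(|f|/L)$ sheets are not clean. We will find a non-trivial cocycle or cycle $a'$ of $\mathcal C_0$ with the following property: $a'(q)=0$ whenever all sheets labelled by a check containing $q$ are clean. This gives $d_0\leq|a'|\lesssim|f|/L$, as required.

Suppose first that $f$ is a cocycle. Choose $j\in\{1,\dots,L\}$ and $t\in\{1/L,\dots,(L-1)/L\}$ uniformly. Let $Y$ consist of the horizontal edges in rows $\pm j$, and the vertical edges with abscissa $t$ between these rows, in all sheets. By Lemma \ref{widths}(1), these vertical edges form a path in each sheet.

By Lemma \ref{homology}, $f=\iota(a)+\delta g$ with $a$ a non-trivial cocycle. Choose a vertex $p_x$ in row $j$ of each $U_x$, and put
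$$
a'(q)=a(q)+\sum_{x\ni q}g(p_x).
$$
This is a cocycle in the class of $a$. Suppose that all sheets labelled by a check $x\ni q$ are clean. Take an edge $e$ of $T_q$ in row $-j$, and let $e_x$ be its end in $U_x$. Row $j$ of $U_x$ is a subdivision of the link of $x$, so is connected. Hence $e_x$ is joined to $p_x$ by a path in $U_x$ with edges in $Y$, and so $g(e_x)=g(p_x)$. By \eqref{ends}, $a'(q)=f(e)=0$.

Suppose now that $f$ is a cycle, so that $\langle f,\delta\Omega\rangle=0$ for every vertex set $\Omega$. By Lemma \ref{homology} and duality, $a(q)=\langle f,T_q\rangle$ is a non-trivial cycle of $\mathcal C_0$. Choose $j\in\{1,\dots,L\}$ and an irrational $t\in(1/4,3/4)$ uniformly. Let $Y$ consist of the vertical edges between rows $j-1$ and $j$, those between rows $-j$ and $1-j$, and the horizontal edges crossing the abscissa $t$ in rows $|i|<j$. The required probability bound follows from Lemma \ref{widths}(1).

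For $q\in z$, let $h(q,z)$ be the sum of $f$ over the edges of the lower seam $(q,z)$ in rows $i\leq-j$. In a clean sheet $(x,z,\{q,q'\})$, taking $\Omega$ to be its vertices in rows $i\leq-j$ shows that $h(q,z)=h(q',z)$. Choose $q_z\in z$ for each $z$, and put
$$
a'(q)=a(q)+\sum_{z\ni q}h(q_z,z).
$$
This is a cycle in the class of $a$. Suppose that all sheets labelled by a check $z\ni q$ are clean. As links are connected, $h(q_z,z)=h(q,z)$ for these $z$.

Fix $x\ni q$. In the sheets containing both $x$ and $q$, let $\Omega$ be the set of vertices in rows $|i|<j$ that lie on the $q$ side of the abscissa $t$. By \eqref{unique}, $\delta\Omega$ consists of the edges of $T_q$ above row $-j$, together with some edges of $Y$ in these sheets. Hence $f$ sums to zero over the edges of $T_q$ above row $-j$. This says that $a(q)=\sum_{z\ni q}h(q,z)$, that is, $a'(q)=0$.
\end{proof}

\section{Uniform local amenability of the connectivity graph}\label{sepsec}

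In this section we show that the connectivity graph $G$ of $\mathcal C$ has $ULA(c,K)$, with $K$ independent of $u$.

Give each qubit $e$ two coordinates. Its \emph{row} $r(e)$ is its own row if it is horizontal, the upper of its two rows if it is vertical, and $N$ if it meets the apex. Its \emph{position} $\theta(e)\in[0,1/2]$ is the distance from its midpoint to the nearer side of the sheet; for an edge at the apex, use the lower endpoint instead. Neither coordinate depends on the choice of sheet. Inspecting the checks shows that adjacent qubits satisfy
\begin{equation}\label{adjacent}
|r(e)-r(e')|\leq1,\qquad|\theta(e)-\theta(e')|\leq2/w_{r(e)}.
\end{equation}
At the apex and the bottom face this uses $w_{\pm N}=4$.

For real $t$, define the \emph{wall}
$$
V(t)=\{e:\ |\theta(e)-t|\leq2/w_{r(e)}\}.
$$
In any one sheet, row $j$ has $O(w_j\ell+1)$ qubits with positions in a given interval of length $\ell$. In particular, $V(t)$ contains $O(1)$ qubits from each row of each sheet.

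The first step is a sparsification statement of the kind in \cite[Definition 5.3]{BNSWW}. It matters here that $F$ is a set, and that the cut may depend on its size.

\begin{lemma}\label{sparsify}
Every set $F$ of $s\geq1$ qubits has a subset $Z$, with $|Z|\lesssim s^c$, such that each component of $F\setminus Z$ lies in a union of $O(1)$ sheets.
\end{lemma}

\begin{proof}
Apply Lemma \ref{widths}(3) with $\tau=s^{1-c}$. Since $L=m^\beta$, we have $\lambda=s^c/m$.

There are $a,b\in\{1,\dots,J\}$ such that rows $a$ and $-b$ contain $O(s^c)$ points of $F$. If $J\geq\tau$, this follows by averaging, as $s/\tau=s^c$. Otherwise take $a=b=J$, since these rows contain only $O(mw_J)=O(m\lambda)$ qubits altogether.

Choose $t$ uniformly in $(0,1/2)$, and consider the part of $V(t)$ strictly between rows $-b$ and $a$. The rows with $w_j<\tau$ contribute $O(m\lambda)=O(s^c)$ qubits. A qubit in any other row lies in $V(t)$ with probability at most $8/\tau$. So for some $t$, this part of the wall contains $O(s^c)$ points of $F$. Let $Z$ consist of these points and the points of $F$ in rows $a$ and $-b$.

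By \eqref{adjacent}, a component of $F\setminus Z$ is of one of four kinds.
\begin{itemize}
\item It lies above row $a$. The only identifications there are at upper seams and apexes, so it lies in the sheets with a single label $x$.
\item It lies below row $-b$. Similarly, it lies in the sheets with a single label $z$.
\item It lies between these rows, and $\theta(e)>t+2/w_{r(e)}$ throughout. Then all its qubits, and the checks containing them, are private. It lies in one sheet.
\item It lies between these rows, and $\theta(e)<t-2/w_{r(e)}$ throughout. Then each of its qubits has a strictly nearer side. None meets an apex or a bottom face, so adjacent qubits have nearer sides with the same label. It lies in the sheets containing a single $q$.
\end{itemize}
In every case only $O(1)$ sheets are involved.
\end{proof}

\begin{theorem}\label{ula}
There is a constant $K$, independent of $u$, such that $G$ has $ULA(c,K)$.
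\end{theorem}

\begin{proof}
Let $|F|=s$ and put $\kappa=s^c$. For bounded $s$ a singleton will do, as $G$ has bounded degree. For large $s$ it suffices to find $E\subseteq F$ with
\begin{equation}\label{goal}
s/8\leq|E|\leq s/2,\qquad|\partial E\cap F|\lesssim\kappa.
\end{equation}
Take $Z$ from Lemma \ref{sparsify}; we may assume that $|Z|\leq s/2$. If all components of $F\setminus Z$ have at most $s/2$ points, then some union of them has between $s/4$ and $s/2$ points, and satisfies \eqref{goal}. Otherwise let $F'$ be the component with more than $s/2$ points. It lies in $O(1)$ sheets.

A \emph{box} is a set of the form
$$
B=\{e:\ j_1<r(e)<j_2,\ \ t_1<\theta(e)<t_2\}.
$$
Its two vertical sides are the parts of $V(t_1)$ and $V(t_2)$ in rows $j_1<j<j_2$. Its two horizontal sides consist of the qubits in row $j_i$ whose positions are within $2/w_{j_i}$ of $[t_1,t_2]$, for $i=1,2$. By \eqref{adjacent}, the four sides cover $\partial B$.

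We claim that there is a constant $C_1$ such that any non-empty box can be divided into two along a new side containing at most $C_1\kappa$ points of $F'$. Put $\ell=t_2-t_1$, and let $I$ be the interval of rows of the box. If $w_j\ell\leq\kappa$ for some $j\in I$, divide along row $j$. The new side contains $O(w_j\ell+1)=O(\kappa)$ points of $F'$.

Otherwise $\ell\min_Iw>\kappa$, and we divide at a position $t$ chosen uniformly in the middle third of $[t_1,t_2]$. By Lemma \ref{widths}(2), only $O(\kappa)$ rows of $I$ have $w_j\leq\kappa^\gamma\min_Iw$. Each of them contributes $O(1)$ points of $F'$ to $V(t)$. A point in any other row of $I$ lies in $V(t)$ with probability at most $12/(w_j\ell)\leq12\kappa^{-1-\gamma}$. Since $s=\kappa^{1+\beta}\leq\kappa^{2+\gamma}$, the expected contribution of these rows is $O(\kappa)$. The claim follows.

Start with the box $-N-1<r<N+1$, $-1<\theta<3/2$, which contains every qubit and has empty sides. As long as the current box contains more than $s/2$ points of $F'$, divide it, and keep the part with more points of $F'$. Each side of the new box is either the new side or a subset of an old side. So every side always contains at most $C_1\kappa$ points of $F'$.

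The process stops. A horizontal division removes a row, while a vertical division multiplies $\ell$ by at most $2/3$ and occurs only if $\ell>\kappa/\max_jw_j$. For the last box $B$, the set $E=B\cap F'$ satisfies
$$
\tfrac12(s/2-C_1\kappa)\leq|E|\leq s/2,\qquad|\partial E\cap F|\leq|Z|+4C_1\kappa.
$$
For large $s$ this gives \eqref{goal}.
\end{proof}

\section{The optimal trade-off, and a theorem of Baspin--Guruswami--Krishna--Li}\label{tradesec}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{css} and \ref{homology} and Proposition \ref{distance}, the code $\mathcal C$ has $O(m^{1/c^2})$ qubits, dimension $\gtrsim m$ and distance $\gtrsim m^{1/c}$. Its connectivity graph has bounded degree. By Theorem \ref{ula} and Lemma \ref{exhaust}, that graph has separation profile $O(s^c)$.

The available values of $m$ form a geometric progression. Given $d$, we can therefore choose $m\asymp d^c$ so that $\mathcal C$ has distance at least $d$. Its length $n'$ is then $O(d^{1/c})$, so $n'\leq n$ if $C$ is large enough.

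Take the disjoint union of $\lfloor n/n'\rfloor$ copies of $\mathcal C$. Bring the length up to $n$ with extra qubits, each fixed by a check of size one. This preserves the distance and the degree bound. It also preserves the bound on the separation profile, since at most one copy contains more than half of a given set. The dimension is
$$
\gtrsim \frac{n}{d^{1/c}}\,d^c=\frac{n}{d^{(1-c^2)/c}}.\qedhere
$$
\end{proof}We recall the matching upper bound from \cite{BGKL}.

\begin{theorem}\label{upper}
Suppose that a stabiliser code of length $n$, dimension $k\geq1$ and distance $d$ has a connectivity graph with $\sep(s)\leq Cs^c$ for all $s$. Then $d=O(n^c)$ and $kd^{(1-c^2)/c}=O(n)$, with constants depending only on $c$ and $C$.
\end{theorem}

Theorems \ref{main} and \ref{upper} give the following.

\begin{corollary}
Fix $0<c<1$ and a sufficiently large $C$, and let $n\geq Cd^{1/c}$. Among stabiliser codes of length $n$ and distance at least $d$ with $\sep(s)\leq Cs^c$ for all $s$, the largest dimension is
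$$
\Theta\bigl(n\,d^{-(1-c^2)/c}\bigr),
$$
with constants depending only on $c$ and $C$. This order is attained by CSS codes whose connectivity graphs have bounded degree. \qed
\end{corollary}

In particular, the third exponent in \eqref{exponents} fails for every $c$. The case $c=1/2$ is the most familiar.

\begin{corollary}
There are quantum LDPC codes with separation profile $O(\sqrt s)$, distance $\asymp\sqrt n$ and dimension $\asymp n^{1/4}$. \qed
\end{corollary}

By \cite{BPT}, a stabiliser code with this distance and local checks in $\Z^2$ encodes only $O(1)$ qubits. Similarly, for $c=2/3$ and $d\asymp n^{2/3}$ we obtain $k\asymp n^{4/9}$, against $O(n^{1/3})$ in $\Z^3$.

\end{document}
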